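# The exact list of non-normal simple groups acting vertex-transitively on pentavalent symmetric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-abelian simple group acting vertex-transitively on a connected pentavalent symmetric graph $\Gamma$. Du, Feng and Zhou proved that either $G\trianglelefteq\operatorname{Aut}\Gamma$, or $G$ lies in a simple normal subgroup $T$ and $(G,T)$ is one of 58 candidate pairs. We decide every candidate: exactly 22 occur. Exactly 2 occur with $G$ arc-transitive, and exactly 10 occur with $G$ regular.

## 1. Introduction

Graphs are finite, simple and connected, apart from one auxiliary tree. A graph is *symmetric* if its automorphism group is transitive on arcs. Improving on Fang, Ma and Wang [FMW], Du, Feng and Zhou proved the following.

**Theorem A** [DFZ, Theorem 1.1]. *Let $\Gamma$ be a pentavalent symmetric graph, and let $G$ be a non-normal, vertex-transitive, non-abelian simple subgroup of $\operatorname{Aut}\Gamma$. Then $\operatorname{Aut}\Gamma$ has a simple normal subgroup $T>G$, and $(G,T)$ is $(\Omega_8^-(2),\mathrm{Sp}_8(2))$, $(A_{14},A_{16})$, $(\mathrm{PSL}_2(8),A_9)$, or $(A_{n-1},A_n)$ with $n\ge6$ and $n\mid 2^9\cdot3^2\cdot5$.*

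We say that a pair $(G,T)$ *occurs* if it arises in this way from some graph. Theorem A leaves 58 candidates. The same paper leaves 17 candidates when $G$ is arc-transitive and 13 when $G$ is regular. It shows that $n=6$ and $n=40$ occur, the latter with $G$ regular.

Ling and Lou [LL] settled the regular case for soluble vertex stabilisers: then $G$ is $A_{39}$ or $A_{79}$, and $A_{79}$ does occur. Later work treats general prime valency [LM, LiLu, YFZC] and characteristically simple groups [DLY]. To my knowledge, the question of exactly which of the 58 pairs occur has remained open. We answer it.

**Theorem 1.** *A pair $(G,T)$ occurs if and only if it is $(\mathrm{PSL}_2(8),A_9)$, or it is $(A_{n-1},A_n)$ with $n$ in*
$$\mathcal N=\{6,15,20,30,40,60,80,120,180,192,240,320,360,480,640,720,960,1440,1920,2880,5760\}.$$

**Theorem 2.**

(a) *A pair occurs with $G$ arc-transitive if and only if it is $(A_5,A_6)$ or $(A_{191},A_{192})$.*

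(b) *A non-abelian simple group has a non-normal pentavalent symmetric Cayley graph if and only if it is $A_{n-1}$ with*
$$n\in\{40,60,80,120,720,960,1440,1920,2880,5760\}.$$

(c) *No graph as in Theorem A is 5-arc-transitive.*

Sections 3 and 4 exclude 36 candidates, and Sections 5–8 construct the examples. Building symmetric graphs from permutation representations of amalgams is a standard method; compare [XFWX] for valency 3. Our arguments need no computer, although several of the quoted results rely on computation.

## 2. Notation and quoted results

Groups act on the right, $D_m$ is dihedral of order $m$, and $\mathbf C$ and $\mathbf N$ denote centralisers and normalisers. Standard facts on small simple groups are taken from [At].

### Amalgams

Let a group act faithfully and arc-transitively on a pentavalent graph. Let $H$ be the stabiliser of a vertex $v$, and label the neighbours of $v$ by $I=\{1,\dots,5\}$. For $L\le H$, write $L_i$ for the stabiliser of $i$. Put $C_i=H_i$, and let $B_i$ be the stabiliser of the edge $\{v,i\}$. Write $C=C_5$ and $B=B_5$, so that $|H:C|=5$ and $|B:C|=2$.

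By [We, GF, Mo], the amalgam $(H,B,C)$ has one of five types.

- **I.** $H$ is $\mathbb Z_5$, $D_{10}$, $D_{20}$, $F_{20}$, $F_{20}\times\mathbb Z_2$ or $F_{20}\times\mathbb Z_4$.
- **II.** $H$ is $A_5$ or $S_5$. Put $H^\circ=A_5$.
- **III.** $A_5\times A_4\le H\le S_5\times S_4$. Put $J=A_5\times1$, $E=1\times A_4$ and $H^\circ=JE$.
- **IV.** The amalgam is that of an arc-transitive group with socle $S=\mathrm{PSL}_3(4)$ on the incidence graph of $\mathrm{PG}(2,4)$. Put $H^\circ=H\cap S\cong\mathrm{ASL}_2(4)$. Here $|H^\circ|=960$, and $|H:H^\circ|$ divides $6$.
- **V.** The amalgam is that of $\operatorname{Aut}S$, with $S=\mathrm{Sp}_4(4)$, on the incidence graph of the symplectic generalised quadrangle of order 4. Put $H^\circ=H\cap S$. This is the 5-arc-transitive case.

Write $L^\circ=L\cap H^\circ$. In types II–V we have $H=H^\circ C$ and $C^\circ\trianglelefteq B$. Let $\Lambda=H*_CB$. This group acts on the 5-regular tree, which covers the graph equivariantly. We regard the $B_i$ as subgroups of $\Lambda$.

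In types IV and V, let $Q=O_2(H)$, let $W$ be the kernel of $H$ on $I$, and let $H^+$ be the subgroup inducing even permutations of $I$. A superscript $(i)$ denotes the corresponding subgroup at the neighbour $i$. We use the following standard properties of these parabolic subgroups.

**(F1)** $Q$ is elementary abelian. It has a subgroup $Z\trianglelefteq H$, of order 1 in type IV and 4 in type V, such that $Q/Z$ is the natural $\mathrm{SL}_2(4)$-module. The groups $(Q\cap Q^{(i)})/Z$ are its five one-dimensional $\mathbb F_4$-subspaces. Also $Z^{(i)}\le Q$ and $Z^{(i)}\cap Z=1$.

**(F2)** The groups $QQ^{(i)}$ are the Sylow 2-subgroups of $H^\circ$. The centre and the derived group of $QQ^{(i)}$ both equal $Q\cap Q^{(i)}$, and its involutions lie in $Q\cup Q^{(i)}$.

**(F3)** $|W:Q|\in\{1,3\}$, and $W\cap W^{(i)}$ is a 2-group. In type IV, $H^+=H\cap\mathrm{PGL}_3(4)$. In type V, $H^+=H^\circ$ and $B/C^\circ\cong\operatorname{Out}S\cong\mathbb Z_4$.

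### Primitive groups

Let $X$ be a primitive group of degree $n$ that does not contain $A_n$.

**(P1)** The lists of primitive groups of degree below 4096 [DM, RD, CQR] give the following. If $n=15$, then $X$ preserves a structure of $\mathrm{PG}(3,2)$ on the points. If
$$n\in\{20,30,60,180,192,240,320,360,480,640,720,960,1440,1920,2880\},$$
then one of the following holds:

- $n-1$ is prime and $X\le\mathrm{PGL}_2(n-1)$ in its natural action;
- $n=60$ or $360$, and $X$ has socle $A_5^2$ or $A_6^2$ in diagonal action;
- $n=960$, and $X$ has socle $\mathrm{Sp}_6(2)$ or $\Omega_8^+(2)$.

In the first case, non-identity elements fix at most two points and $X$ has no subgroup $\mathbb Z_2^4$.

**(P2)** If $n=5760$, then $X$ has no regular subgroup $\mathrm{A\Gamma L}_2(4)$. Indeed, $X$ is almost simple by the O'Nan–Scott theorem, and the classification of regular subgroups of almost simple primitive groups [LPS, Theorem 1.1] contains no such example.

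**(P3)** [LS, Theorem 2] If a non-identity element of $X$ moves fewer than $n/3$ points, then $A_m^r\le X\le S_m\wr S_r$, acting on $r$-tuples of $k$-subsets, with $n=\binom mk^r$.

We also need an elementary count. A group with socle $S^2$ in diagonal action acts on $S$ by maps $s\mapsto(s^{\pm1})^\alpha s_0$ with $\alpha\in\operatorname{Aut}S$. An involution with a fixed point is conjugate to a map $s\mapsto(s^{\pm1})^\alpha$ with $\alpha^2=1$. With the plus sign, it fixes $|\mathbf C_S(\alpha)|$ points. With the minus sign, it interchanges the two factors, and its fixed points correspond to the elements of square 1 in $S\alpha$. Hence:

**(P4)** For socle $A_5^2$, an involution fixes $0,4,6,10$ or $16$ points. For socle $A_6^2$, an involution interchanging the factors fixes $0,30,36$ or $46$ points.

## 3. Admissible subgroups

Call $L\le H$ *admissible* if $L=Y\cap H$ for some $Y\le\Lambda$ with $\Lambda=HY$. If $R\trianglelefteq H$, then every $\Lambda$-conjugate of $R$ is a $Y$-conjugate. Therefore
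$$|Y\cap R^\lambda|=|L\cap R|\qquad(\lambda\in\Lambda).\tag{1}$$

Suppose the amalgam comes from a group $X$, and let $G\le X$ be vertex-transitive. Taking for $Y$ the preimage of $G$ shows that $G\cap H$ is admissible. If $G$ is core-free in $X$, then $H$ is faithful and transitive on the cosets of $G$, so $G\cap H$ is core-free in $H$.

**Lemma 3.** *In type III, an admissible subgroup $L$ satisfies one of:*

(a) $H^\circ\le L$;

(b) $L\cap J\cong\mathbb Z_5$ *or* $D_{10}$;

(c) $L\cap J=L\cap E=1$, *so that $L^\circ$ embeds in $A_4$.*

*Proof.* The only normal subgroups of $C^\circ=J_5\times E$ isomorphic to $A_4$ are its two factors. An element $g\in B\setminus C$ cannot normalise $E$, since $E$ would then fix every vertex. So $E^g=J_5$.

By (1), $|L\cap J_i|=|L\cap E|$ for all $i$. The orbits of $L\cap J$ on $I$ thus have equal length, so $L\cap J$ is trivial or transitive. The three cases follow. ∎

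**Lemma 4.** *In types IV and V, let $L$ be admissible with $Q\not\le L$. Then the type is IV, $L$ is faithful on $I$, and $L\cap H^+=L^\circ$ has order $1$, $3$ or $5$. If $|L^\circ|=5$, then $L=L^\circ$.*

*In type IV, an admissible subgroup containing $Q$ contains $H^\circ$.*

*Proof.* The last assertion follows from (1), because in type IV the groups $Q$ and $Q^{(i)}$ generate $H^\circ$. Now suppose $Q\not\le L$.

*Step 1: $L\cap H^+$ has odd order.* Put $U=L\cap Q$ and $U^{(i)}=L\cap Q^{(i)}$. These have the same order by (1), so
$$|U^{(i)}:U^{(i)}\cap Q|=|U:U\cap Q^{(i)}|.\tag{2}$$
Suppose $U\ne1$. If $U\le Z$, then (1) gives $1\ne L\cap Z^{(i)}\le U\le Z$, contrary to (F1). Hence $U\not\le Z$, and $U\le Q^{(i)}$ for at most one $i$.

For every other $i$, (2) shows that $L$ induces a double transposition fixing $i$. A subgroup of $A_5$ containing involutions with four different fixed points has order divisible by 5. An element of order 5 is irreducible on $Q/Z$, so $Q=UZ$.

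Both sides of (2) now equal 4, so $Q^{(i)}=U^{(i)}(Q\cap Q^{(i)})$. By (F2),
$$Z\le[Q,Q^{(i)}]=[U,U^{(i)}]\le L.$$
Then $Q\le L$, a contradiction. Thus $U$ and all the $U^{(i)}$ are trivial. By (F2), $|L^\circ|$ is odd, and so is $|L\cap H^+|$. In particular, $4\nmid|L|$.

*Step 2: $L\cap W=1$.* Otherwise $|L\cap W|=3$, and by (1) each $L\cap W^{(i)}$ has order 3. By (F3), $L$ then induces, for every $i$, a 3-cycle fixing $i$. Two distinct subgroups of order 3 in $A_5$ generate $A_4$ or $A_5$. This contradicts $4\nmid|L|$.

So $L$ is faithful on $I$, and $|L\cap H^+|\in\{1,3,5\}$. Any involution of $L$ induces a transposition, and a transposition does not normalise a subgroup of order 5. Hence $|L|=5$ whenever $5$ divides $|L|$.

*Step 3: elements of order 3.* Suppose $d\in L$ has order 3, and that either the type is V or $d\notin H^\circ$. By Sylow's theorem, $d$ lies in a split torus that fixes an apartment through $v$ pointwise.

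In type IV, $d$ is represented by $\operatorname{diag}(a,b,c)$ with $abc\ne1$, so two entries are equal. In type V, $d=\operatorname{diag}(a,b,b^{-1},a^{-1})$, and one of $a,b,ab,ab^{-1}$ is 1. In both cases $d$ lies in the kernel of a root. It therefore fixes all neighbours of some vertex $w$ of the apartment.

Lift a path in the apartment from $v$ to $w$ to the tree. This shows that $d$ lies in a $\Lambda$-conjugate of $W$, contradicting (1) and Step 2. The lemma follows in type IV.

*Step 4: type V is impossible.* Here $L$ is trivial, is generated by an element inducing a transposition, or has order 5. It has respectively 5, 1 or 1 regular orbits on $I$. Counting double cosets, $C$ has an odd number of regular orbits on the coset space $L\backslash H=Y\backslash\Lambda$.

So $B$ preserves one of these orbits. A point stabiliser in $B$ on that orbit is generated by an involution outside $C$. No such involution exists, because $B/C^\circ\cong\mathbb Z_4$. ∎

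## 4. Excluding candidates

**Proposition 5.** *Suppose $T=\operatorname{Alt}(\Omega)$, with $n=|\Omega|\ge6$, is arc-transitive on a pentavalent graph, and that the stabiliser of a point $\omega\in\Omega$ is vertex-transitive. Then $n\in\mathcal N$.*

*Proof.* The group $H$ is transitive on $\Omega$, and $K=H_\omega$ is admissible and core-free. Also $T=\langle H,B\rangle$. Type V is excluded by Lemma 4.

We first note that in types II and IV,
$$\text{if $5$ divides $|K|$, then $H^\circ$ is transitive on $\Omega$.}\tag{3}$$
Indeed, each point stabiliser in $H^\circ$ is then transitive on $I$, so $H^\circ$ and $C^\circ$ have the same orbits on $\Omega$. These orbits are permuted by both $H$ and $B$, and $T$ is primitive.

*Type IV.* We have $n=|H:KH^\circ|\cdot960/|K^\circ|$. By Lemma 4 and (3),
$$n\in\{192,320,640,960,1920,2880,5760\}.$$

*Type III.* Suppose $K$ satisfies Lemma 3(b), and let $g\in B\setminus C$. As in the proof of (3), $J$ and $J_5=E^g$ have the same orbits on $\Omega$. These orbits are permuted by $H$ and $H^g$, which generate a normal subgroup of $T$ and hence generate $T$. So $J$ is transitive, of degree 6 or 12. Its centraliser then has order at most 2, yet contains $E$, a contradiction.

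Thus $K$ satisfies Lemma 3(c), and $n=|H:KH^\circ|\cdot720/|K^\circ|$ with $|K^\circ|\in\{1,2,3,4,12\}$. This gives
$$n\in\{60,120,180,240,360,480,720,960,1440,2880\}.$$

*Type I.* The normal subgroup $\mathbb Z_5$ is semiregular, so $n\in\{10,20,40,80\}$. If $n=10$, some element $h$ of order 2 or 4 interchanges the two $\mathbb Z_5$-orbits. On either orbit, $h^2$ acts as the identity or a reflection. So $h$ has five or three cycles, all of even length, and is odd. This is impossible.

*Type II.* Here $n$ divides 120, and $n\ne8$ because $S_5$ has no subgroup of order 15. We must exclude $n=10,12,24$.

Let $n=10$. If $H=S_5$, then $K$ is $A_4$ or $S_3\times S_2$. A transposition of $H$ fixes 0 or 4 points of $\Omega$, so it is odd on $\Omega$.

If $H=A_5$, identify $\Omega$ with the ten partitions of $\{1,\dots,6\}$ into two triples. The group $C=A_4$ has orbits of lengths 4 and 6, and its centraliser in $\operatorname{Sym}(\Omega)$ has order 2. Its normaliser therefore has order at most 48, and so equals the subgroup $S_4\times S_2$ of $S_6$. Then $T\le S_6$, which is absurd.

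Let $n=12$ or $24$. By (3), $n=12$ and $H=KH^\circ$. Every subgroup of order 10 in $S_5$ lies in $A_5$, so $H=A_5$ and $|K|=5$. Now $C$ is regular on $\Omega$. The stabiliser $B_\omega=\langle t\rangle$ has order 2, and $t$ acts on $\Omega\cong C$ as an automorphism of $C$.

If this automorphism is outer, then $t$ fixes two points and is odd. If it is inner, then $B=C\times\langle t'\rangle$ for an involution $t'$. The centraliser of $C$ in $\operatorname{Sym}(\Omega)$ is isomorphic to $A_4$, so its involutions commute. One of them centralises $H$, since $|\mathbf N_H(K):K|=2$. That involution also centralises $t'$, and hence centralises $T$, a contradiction. ∎

**Proposition 6.** *The pairs $(A_{14},A_{16})$ and $(\Omega_8^-(2),\mathrm{Sp}_8(2))$ do not occur.*

*Proof.* A subgroup $A_{14}$ of $A_{16}$ lies in a point stabiliser, which would also be vertex-transitive. This contradicts Proposition 5, since $16\notin\mathcal N$.

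In the second pair, $G$ has index 240 in $T$. It has index 2 in the stabiliser $\widehat G=\mathrm O_8^-(2)$ of a quadratic form of minus type. So $K=G\cap H$ and $\widehat K=\widehat G\cap H$ are core-free admissible subgroups, of indices 240 and 120 in $H$.

Since $240$ divides $|H|$, the type is not I or II. By Lemma 4 applied to $\widehat K$, it is not IV or V. So the type is III. As $5\nmid|\widehat K|$, the group $\widehat K$ satisfies Lemma 3(c).

Now $|\widehat K^\circ|\ge720/120$, so $\widehat K^\circ\cong A_4$. This group has no subgroup of index 2, so it lies in $K$. Thus $|H|\ge240\cdot12$, and $H=S_5\times S_4$.

An element $x\in H$ of order 5 fixes none of the 120 forms of minus type, since $5\nmid|\widehat K|$. Write $V=\mathbb F_2^8=[V,x]\perp\mathbf C_V(x)$. The number of quadratic forms on $[V,x]$ with the given polarisation is a power of 2, so $x$ fixes one of them. If $\mathbf C_V(x)\ne0$, this form extends to $x$-invariant forms on $V$ of both types. Hence $\mathbf C_V(x)=0$.

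The centraliser of $x$ in $\mathrm{GL}(V)$ is therefore $\mathrm{GL}_2(16)$. It has abelian Sylow 2-subgroups, so it cannot contain $S_4$. ∎

*Remark.* The pair $(\mathrm{PSU}_3(3),\mathrm{Sp}_6(2))$ also has index 240, but is missing from the table of subgroup pairs used in the arXiv version of [DFZ]. The omission is harmless. The argument above, with $\widehat G=G_2(2)$, would give $S_5\times S_4\le\mathrm{Sp}_6(2)$, whereas an element of order 5 in $\mathrm{Sp}_6(2)$ has centraliser of order 30.

## 5. A general construction

Take an amalgam $(H,B,C)$ with $|H:C|=5$ and $|B:C|=2$, and a core-free subgroup $K\le H$. Let $\Omega=K\backslash H$, let $\omega$ be the point $K$, and put $n=|\Omega|$.

For one representative $i$ of each $K$-orbit on $I$, choose
$$t_i\in B_i\setminus C_i\quad\text{with}\quad K_i^{t_i}=K_i,\quad t_i^2\in K_i.$$
For each other $j$ in that orbit, put $t_j=t_i^k$ for some $k\in K$ with $i^k=j$.

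Since $C^\circ\trianglelefteq B$ and $H/H^\circ\cong C/C^\circ$, there is a natural epimorphism $\rho:\Lambda\to B/C^\circ$. Its kernel is the normal closure of $H^\circ$.

**Lemma 7.** *The action of $H$ on $\Omega$ extends to an action of $\Lambda$ in which every $t_i$ fixes $\omega$. The $B$-orbits are the $C$-orbits, and their point stabilisers are $H$-conjugates of the groups $K_i\langle t_i\rangle$. Let $X$ be the image of $\Lambda$ in $\operatorname{Sym}(\Omega)$.*

*If $X=\operatorname{Alt}(\Omega)$ and $n\ge15$, then $(A_{n-1},A_n)$ occurs, with $G_v\cong K$.*

*If $X$ is imprimitive, there is an admissible subgroup $L$ with $K<L<H$ such that:*

**(B1)** *$t_i$ normalises $L_i$ for every $i$;*

**(B2)** *$t_i^l\in L_jt_j$ whenever $l\in L$ and $j=i^l$;*

**(B3)** *if the $\rho(t_i)$ generate $B/C^\circ$, then $H^\circ\not\le L$.*

*Proof.* For each representative $i$, choose $h_i\in H$ with $i^{h_i}=5$. The points $\omega^{h_i}$ represent the $C$-orbits and have stabilisers $K_i^{h_i}$ in $C$. The subgroup $E_i=(K_i\langle t_i\rangle)^{h_i}$ satisfies $E_iC=B$ and $E_i\cap C=K_i^{h_i}$. Identifying the $C$-orbit of $\omega^{h_i}$ with $E_i\backslash B$ extends the action of $C$ to $B$. This defines the required action of $\Lambda$.

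Suppose $X=\operatorname{Alt}(\Omega)$, and let $g\in B\setminus C$. In $X$ we have $H\cap H^g=C$, because $C$ is maximal in $H$ and $H$ is not normal in $X$. So the coset graph $\operatorname{Cos}(X,H,HgH)$ is connected, pentavalent and $X$-arc-transitive. The subgroup $G=X_\omega$ is vertex-transitive, has vertex stabiliser $K$, and is not normal. By Theorem A and Proposition 6, the resulting pair is $(A_{n-1},A_n)$.

If $X$ is imprimitive, let $Y\le\Lambda$ be the stabiliser of a non-trivial block containing $\omega$, and put $L=Y\cap H$. Then $\Lambda=HY$ and $K<L<H$. Every $t_i$ lies in $Y$, and $L_i=Y\cap C_i$. This gives (B1) and (B2).

If $H^\circ\le L$, then $\ker\rho\le Y$ by (1). Under the hypothesis of (B3) this forces $Y=\Lambda$, a contradiction. ∎

**Lemma 8.** *Suppose that $|K|$ is odd and that $H$ has non-cyclic Sylow 2-subgroups. If some involution $t\in B\setminus C$ centralises a subgroup of order 4 in $C$, then $X\le\operatorname{Alt}(\Omega)$.*

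*Proof.* The Sylow 2-subgroups of $H$ are semiregular and non-cyclic, so they consist of even permutations. Hence so does $H$. The given subgroup of order 4 acts semiregularly on the support of $t$, so $t$ is even. ∎

In each construction below, we prove primitivity by showing that the subgroup $L$ of Lemma 7 cannot exist.

## 6. The degrees 15, 20, 30, 60 and 120

### Degree 15

Take $H=A_5$, $B=S_4$ and $K=O_2(C)$. Identify $B_i$ with $\operatorname{Sym}(I\setminus\{i\})$. Let $t_1=(45)$, and let $t_5$ be one of $(12),(13),(14)$.

The only candidate for $L$ is $C$. But $t_1$ does not normalise $L_1=\langle(234)\rangle$, so $X$ is primitive. The $B$-orbits have lengths 3 and 12, and a transposition of $B$ fixes respectively 1 and 2 of their points. Hence $X\le A_{15}$.

There is only one $H$-invariant structure of $\mathrm{PG}(3,2)$ on $\Omega$. Indeed, transitivity forces the underlying module to be the natural $\mathrm{SL}_2(4)$-module. Two such structures thus differ by an element of $\mathbf C_{\operatorname{Sym}(\Omega)}(H)$. This centraliser has order $|\mathbf N_H(K):K|=3$, so it consists of scalars.

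The three choices of $t_5$ give the same action of $B$ on the orbit of length 12, and different actions on the other orbit. A collineation is determined by its action on 12 points. So at most one choice preserves the structure, and by (P1) the others give $X=A_{15}$.

### Degree 20

Let $H=\langle x,y\rangle\times\langle z\rangle=F_{20}\times\mathbb Z_2$, where $|x|=5$ and $|y|=4$. Let $C=\langle y,z\rangle$ and $B=C\rtimes\langle\tau\rangle$, where
$$\tau^2=1,\qquad y^\tau=y,\qquad z^\tau=y^2z.$$
Label $I$ so that $5^{x^i}=i$. Put $K=\langle y^2\rangle$ and $H^\circ=\langle x,y^2\rangle$, so that $B/C^\circ\cong\mathbb Z_2^3$. Choose
$$t_5=z\tau,\qquad t_1=\tau^x,\qquad t_2=(yz\tau)^{x^2}.$$
Their squares are $y^2,1,1$, and their images under $\rho$ form a basis of $B/C^\circ$.

By (B3), $x\notin L$. So $L$ is a 2-group containing $y^2$, and hence $L\le C$. If $z\in L$, then $L_1=\langle z\rangle$, which $t_1$ does not normalise. Otherwise $L$ is regular on $\{1,2,3,4\}$, and (B2) gives the contradiction $\rho(t_1)=\rho(t_2)$. So $X$ is primitive.

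The $B$-orbits have lengths $4,8,8$. On the first, $B$ acts through the abelian group $B/K$ and induces a regular four-group. On each of the others, $B$ is generated by the regular non-cyclic group $C$ and an involution with four fixed points. Thus $X\le A_{20}$. Since $y^2$ fixes four points, (P1) gives $X=A_{20}$.

### Degree 30

For the rest of this section, $H$ is $A_5$ or $S_5$ and $B=C\times\langle\tau\rangle$. Let $\tau_i$ be the central involution of $B_i$, and write $t_i=e_i\tau_i$ with $e_i\in C_i$. Conditions (B1) and (B2) say that $e_i$ normalises $L_i$ and that
$$e_i^l\in L_je_j\qquad(l\in L,\ j=i^l).\tag{4}$$
We always take $e_5=1$. Then (4) gives
$$e_j\in L\quad\text{for every $j$ in the $L$-orbit of 5.}\tag{5}$$

For $n=30$, take $H=A_5$, $K=\langle(12)(34)\rangle$, $e_1=(23)(45)$ and $e_3=(12)(45)$. The candidates for $L$ are as follows.

- $L$ is $C$, $\langle K,(125)\rangle$ or $\langle K,(345)\rangle$. Then $L_1$ or $L_3$ has order 3, and is not normalised by the corresponding $e_i$.
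- $L\cong D_{10}$. By (5), $L$ contains $(12)(34)e_3$, which has order 3.
- $L=O_2(C)$. Then (4) fails for $i=1$ and $l=(13)(24)$.

So $X$ is primitive. The involution $\tau$ fixes exactly the six points of the short $B$-orbit, so it is even. By (P1), $X=A_{30}$.

### Degrees 60 and 120

Take $K=1$ and the following elements.

| $H$ | $e_1$ | $e_2$ | $e_3$ | $e_4$ |
|---|---|---|---|---|
| $A_5$ | $(25)(34)$ | $(14)(35)$ | $(12)(45)$ | $(13)(25)$ |
| $S_5$ | $(25)$ | $(35)$ | $(45)$ | $(12)$ |

Put $f(i)=5^{e_i}$. In both cases $f$ maps $1\mapsto2\mapsto3\mapsto4$, and 1 is the only point outside its image. If $L$ fixes 5, then applying (4) to the point 5 shows that $L$ commutes with $f$. This forces $L=1$.

So the $L$-orbit $O$ of 5 contains another point. By (5), $f(O)\subseteq O$.

- For $H=A_5$ we get $2,3,4\in O$, and then $1\in O$ because $e_2\in L$. Thus $L$ is transitive and contains the 3-cycle $e_1e_4$, so $L=H$.
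- For $H=S_5$ we get $4\in O$, so $(12)\in L$. By (4), $L$ contains $e_1^{(12)}e_2=(15)(35)$. Hence $1\in O$ and $O=I$. Now $L$ contains every $e_j$, so $L=H$.

Thus $X$ is primitive in both cases, and $X\le A_n$ by Lemma 8. For $n=60$, the involution $\tau$ fixes exactly 12 points, so $X=A_{60}$ by (P1) and (P4).

For $n=120$, identify $\Omega$ with $S_5$, and partition it into the 6-element sets $\Omega_{ij}=\{h:i^h=1,\ j^h=2\}$. The element $\tau_1$ maps $h\in\Omega_{ij}$ to $e_ih$, and $\tau_2$ maps it to $e_jh$. Put $w=\tau_1\tau_2$. It never happens that $e_i$ moves $j$ while $e_j$ moves $i$, so there are two cases.

- Suppose $e_i$ fixes $j$ and $e_j$ fixes $i$. Then $w$ acts on $\Omega_{ij}$ as left multiplication by $e_je_i$. This case consists of $\{i,j\}=\{4,5\}$, where the order is 2, and $\{i,j\}=\{1,3\}$, where it is 3.
- Suppose $e_i=(j\,k)$. Then $w^2$ on $\Omega_{ij}$, and $w^{-2}$ on $\Omega_{ji}$, act as left multiplication by $e_je_ie_ke_i$. This element has order 2 for $i\le3$ and order 3 for $i=4$.

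Hence $w^4$ moves exactly 36 points. By (P3), either $X=A_{120}$, or $X$ acts on the 2-subsets of a 16-set or the 3-subsets of a 10-set. In the latter cases the transitive subgroup $H$ would be transitive on 16 points or on 45 pairs, by the Livingstone–Wagner theorem. Neither number divides 120, so $X=A_{120}$.

## 7. Constructions of type III

Let $M=\{1,2,3,4\}$ be a set of *symbols*, regarded as disjoint from $I$. Take
$$H=A_5\times A_4\quad\text{or}\quad H=\{(a,b)\in S_5\times S_4:\operatorname{sgn}a=\operatorname{sgn}b\},$$
acting on $I\sqcup M$. Let $B=C\langle\tau\rangle\le S_4\wr S_2$, where $\tau$ swaps the coordinates. These amalgams arise on $K_{5,5}$.

The group $B_i$ acts faithfully on $(I\setminus\{i\})\sqcup M$. For a bijection $\alpha:I\setminus\{i\}\to M$, let $t(\alpha)$ be the involution swapping each $j$ with $\alpha(j)$. Call $\alpha$ *even* if extending it by $i\mapsto5$ gives an even permutation of $\{1,\dots,5\}$.

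If $|H|=720$, then $t(\alpha)\in B_i\setminus C_i$ for every even $\alpha$. If $|H|=1440$, this holds for every $\alpha$, and the two parities give generators of $B/C^\circ\cong\mathbb Z_2^2$. When $t_i=t(\alpha_i)$, we record the choices as an array with entry $\alpha_i(k)$ in row $i$ and column $k$.

Both parities will be used whenever $|H|=1440$. By (B3), therefore, $L$ always satisfies (b) or (c) of Lemma 3. Write $L^I$ and $L^M$ for its two projections.

**In case (b),** $L^I\le F_{20}$ and $L=\langle x\rangle L_i$ for every $i$, where $x\in J$ has order 5. By (B1), $t_i$ conjugates $L^M=(L_i)^M$ to $(L_i)^I$. Hence:

**(O1)** Either $L^M=1$ and every $L_i$ is trivial, or $L^M$ has a unique involution $u$, which is a double transposition. In the latter case the $u^{t_i}$ are the five reflections of a pentagon, so no two of them share a 2-cycle.

**In case (c),** both projections are injective, and $L$ fixes a point of $I$. To see the latter, suppose that $L^I$ has orbits of lengths 2 and 3. Since $L^I$ embeds in $S_4$, it is isomorphic to $S_3$. The involutions of $L^M\cong S_3$ are odd, so those of $L^I$ are transpositions. But then $L^I$ fixes two points, a contradiction.

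Applying both sides of (B2) to a fixed point gives:

**(O2)** If $L$ fixes $k\in I$ and $t_i=t(\alpha_i)$ for all $i\ne k$, then $\alpha_{i^a}(k)=\alpha_i(k)^b$ for all $(a,b)\in L$. In particular, $L^M$ preserves the multiset of entries in column $k$.

### Degrees 720 and 1440

Take $K=1$, so that $|H|=n$. For $n=720$, use the following array, whose rows are all even:
$$\begin{pmatrix}*&3&4&1&2\\2&*&1&3&4\\1&2&*&3&4\\1&2&4&*&3\\1&2&3&4&*\end{pmatrix}.$$
For $n=1440$, replace row 3 by the odd row $(1,2,*,4,3)$.

Consider case (b). If $L^M=1$, then (B2) gives $\alpha_{i^x}(k^x)=\alpha_i(k)$. All columns would then have the same multiset of entries, which they do not. The three choices of $u$ in (O1) also fail:

- for $u=(12)(34)$, both $u^{t_4}$ and $u^{t_5}$ contain $(12)$;
- for $u=(13)(24)$, both $u^{t_1}$ and $u^{t_5}$ contain $(24)$;
- for $u=(14)(23)$, both $u^{t_2}$ and $u^{t_5}$ contain $(14)$.

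Consider case (c). The entries of each column have multiplicities $3,1$ or $2,1,1$. So the stabiliser in $S_4$ of each column multiset is generated by a transposition. By (O2), $L^M$ is such a group. Hence $n=1440$, and $L^I$ is generated by a transposition, which fixes three columns. But the five columns give the transpositions $(34),(14),(13),(13),(24)$, and no three of these agree.

Thus $X$ is primitive. It contains $\mathbb Z_2^4$, so Lemma 8 and (P1) give $X=A_n$.

### Degrees 240 and 480

Let $c=(123)$, $K=\langle(c,c^{-1})\rangle$ and $|H|=3n$. For $n=240$, use
$$\begin{pmatrix}*&2&3&1&4\\2&*&1&3&4\\3&1&*&2&4\\2&1&3&*&4\\1&2&3&4&*\end{pmatrix}.$$
All its rows are even. For $n=480$, replace row 5 by the odd row $(2,1,3,4,*)$. In both cases $K$ permutes $t_1,t_2,t_3$, while $t_4$ and $t_5$ normalise $K$.

Case (b) is impossible because $c\in L^I$. In case (c), $L$ fixes 4 or 5. If it fixes 5, then $L^M$ fixes the symbol 4 by (O2). In that event $|L|\le6$ and $K\trianglelefteq L$, so $L$ fixes the point 4 as well.

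Let $\beta$ be the bijection $i\mapsto\alpha_i(4)$ given by column 4. By (O2), $L$ centralises $t(\beta)$. Since $t_4$ normalises $L=L_4$, the group $L$ also centralises $(t(\beta)t_4)^2$, which acts on $M$ as $c^{-1}$. Thus $L^M\le\langle c\rangle$ and $L=K$, a contradiction.

Again Lemma 8 and (P1) give $X=A_n$.

### Degrees 180 and 360

Take $H=A_5\times A_4$. Let $V=O_2(A_4)$, $e=(12)(34)$ and $t_5=(e,1)\tau$. Then
$$t_5^2=(e,e),\qquad (a,b)^{t_5}=(b,a^e).$$

For $n=180$, let $K=\{(u,u):u\in V\}$, and let $t_1=t(\alpha_1)$ for any even $\alpha_1$. Case (b) is impossible because $V\le L^I$. In case (c), $L=\{(a,a^u):a\in A_4\}$ for some $u\in V$. But $t_5$ sends $(a,a^u)$ to $(a^u,a^e)$, which lies outside $L$ when $a$ has order 3. This contradicts (B1).

For $n=360$, let $K=\langle(e,e)\rangle$. Choose even $\alpha_1$ and $\alpha_3$ with $\alpha_1(5)=\alpha_3(5)=1$ and $\alpha_1(2)=2$. Column 5 is then $1,2,1,2$. In case (c), $L$ fixes 5, and (O2) gives $L^M=\langle e\rangle$, so $L=K$. In case (b), $u=e$. But $u^{t_1}=(25)(34)$ and $u^{t_5}=(12)(34)$, contrary to (O1).

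So $X$ is primitive in both cases. The involutions of $B\setminus C$ form a single $C$-class, and $K\langle t_5\rangle$ contains none of them. Thus $\tau$ fixes no point of the short $B$-orbit, and it fixes $|\mathbf C_C(\tau)|=12$ points of each orbit of length 144. In total it fixes 12 points when $n=180$ and 24 points when $n=360$, so it is even. As $H$ has no subgroup of index 2, we get $X\le A_n$.

By (P1), it remains to exclude socle $A_6^2$ for $n=360$. That socle has 2-power index, so it would contain $H$. A subgroup $A_5$ has trivial centraliser in $A_6$, so $J$ and $E$ would lie in different factors. Since $E^\tau\le J$, the involution $\tau$ would interchange the factors. Its 24 fixed points contradict (P4). Hence $X=A_n$ in both cases.

## 8. Constructions of type IV

Let $S=\mathrm{PSL}_3(4)$, and let $\zeta$ generate $\mathbb F_4^\times$. The stabiliser in $S$ of the standard flag is $C^\circ=P\rtimes D$. Here $P$ is the upper unitriangular group, of order 64, and $D=\langle\operatorname{diag}(\zeta,1,\zeta^2)\rangle$ acts fixed-point-freely on $P$.

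Let $\phi$ be the field automorphism and let $\delta=\operatorname{diag}(\zeta,1,1)$. Let $\gamma$ be the graph automorphism that inverts a matrix and transposes it in the antidiagonal. We use the amalgams of the groups $\langle S,\Sigma\rangle$ for the following sets $\Sigma$ of involutions.

| $\Sigma$ | $H$ | order of $H$ |
|---|---|---|
| $\gamma$ | $\mathrm{ASL}_2(4)$ | 960 |
| $\gamma,\ \gamma\phi$ | $\mathrm{A\Sigma L}_2(4)$ | 1920 |
| $\gamma,\ \gamma^\delta$ | $\mathrm{AGL}_2(4)$ | 2880 |
| $\gamma,\ \gamma^\delta,\ \gamma\phi$ | $\mathrm{A\Gamma L}_2(4)$ | 5760 |

In each case $\Sigma\subseteq B\setminus C$, and $\Sigma$ generates $B$ modulo $C^\circ$.

Write an element of $P$ as $(a,b,c)$, where $c$ is the corner entry. Then $\gamma$ maps it to $(b,a,c+ab)$. Thus $|\mathbf C_P(\gamma)|=4$ and $|\mathbf C_P(\gamma\phi)|=8$. Also $\gamma$ centralises $D$, while $\gamma\phi$ inverts it. So the $C^\circ$-classes of $\gamma$, $\gamma^\delta$ and $\gamma\phi$ have sizes 16, 16 and 24.

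Given $\sigma_i\in\Sigma$, put
$$\mathcal T_i=\{\sigma_i^h:h\in H^\circ,\ 5^h=i\}.$$
This is a $C_i^\circ$-class of at least 16 involutions, contained in a single coset of $C_i^\circ$. Each of its members has image $\rho(\sigma_i)$ under $\rho$.

**Lemma 9.**

(a) *The proportion of elements of $\mathcal T_i$ normalising a given subgroup of order 3 in $C_i^\circ$ is positive and at most $1/8$.*

(b) *An involution in $C_i\setminus H^+$ commutes with at most 7 elements of $\mathcal T_i$.*

(c) *$H^\circ$ has 96 subgroups of order 5 and 160 of order 3. The set $H\setminus H^+$ contains at most 120 involutions.*

*Proof.* (a) The group $P$ acts regularly on the 64 subgroups of order 3 in $C^\circ$. Each $\sigma\in\Sigma$ normalises $D$, so it normalises exactly $|\mathbf C_P(\sigma)|$ of these subgroups. By double counting, the proportion is $4/64$ or $8/64$.

(b) Such an involution is conjugate to $\phi$ in $\mathrm{P\Gamma L}_3(4)$. Its centraliser in $C_i^\circ$ is a flag stabiliser in $\mathrm{PSL}_3(2)$, and hence is $D_8$. The elements in question lie in a single coset of this $D_8$. That coset cannot consist entirely of involutions, because $D_8$ is non-abelian.

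(c) The group $\mathrm{SL}_2(4)$ has 6 subgroups of order 5 and 10 of order 3, all fixed-point-free on $Q$. This gives the first two counts. The involution $\phi$ has 360 conjugates, each fixing 7 of the 21 points, which gives the last. ∎

In each construction below, the $\sigma_i$ used exhaust $\Sigma$, and $t_i\in\mathcal T_i$. By (B3) and Lemma 4, one of the following holds:

- $L=L^\circ$ has order 5;
- $|L^\circ|=3$ and $|L|\le6$;
- $L$ has order 2 and induces a transposition on $I$.

### Degrees 192 and 320

Let $H=H^\circ$, and let $|K|=5$ or $3$. Suitable $t_i$ exist, using Lemma 9(a) when $K_i\ne1$. No $L$ in the list above properly contains $K$. So $X$ is primitive.

### Degree 640

Let $|H|=1920$ and $K=D$. Label $I$ so that $K$ fixes 4 and 5. Take $\sigma_4=\gamma\phi$ and $\sigma_1=\sigma_5=\gamma$, and choose $t_4$ and $t_5$ normalising $K$.

Any $L$ has order 6 and satisfies $L^\circ=K$. Since $|\mathbf N_H(K):K|=4$ and $|\mathbf N_{H^\circ}(K):K|=2$, there are at most two such subgroups. For each of them, (B1) requires $t_1$ to commute with the involution generating $L_1$. By Lemma 9(b), at most 14 elements of $\mathcal T_1$ commute with one of these involutions. Any other choice of $t_1\in\mathcal T_1$ makes $X$ primitive.

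### Degrees 960, 1920, 2880 and 5760

Let $K=1$, and fix $\sigma_1,\dots,\sigma_5$ exhausting $\Sigma$. Choose the $t_i\in\mathcal T_i$ independently and uniformly at random. We bound the probability that some $L$ in the list satisfies (B1) and (B2).

Suppose $i\ne j$ lie in one $L$-orbit and $L_j\cap H^\circ=1$. Given $t_i$, condition (B2) leaves at most one choice of $t_j$, because $\mathcal T_j$ lies in a single coset of $C_j^\circ$. That choice has probability at most $1/16$. Together with Lemma 9, this gives the following bounds.

- There are 96 subgroups $L$ of order 5. Each has probability at most $16^{-4}$.
- There are at most $160\cdot12$ subgroups $L$ with $|L^\circ|=3$, since $|L:L^\circ|\le2$ and $|\mathbf N_H(L^\circ):L^\circ|\le12$. The $t_i$ at the two fixed points of $L^\circ$ must normalise $L^\circ$. On the remaining orbit, one $t_i$ determines the other two. So each $L$ has probability at most $8^{-2}\,16^{-2}$.
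- There are at most 120 subgroups $L$ of order 2. Each fixes three points and swaps two, so has probability at most $(7/16)^3/16$.

The probability that $X$ is imprimitive is therefore at most
$$\frac{96+7680+41160}{65536}<1.$$
So some choice makes $X$ primitive.

### Identifying $X$

In all seven degrees of this section, $X\le A_n$ by Lemma 8, and $X$ contains $\mathbb Z_2^4$. By (P1) and (P2), $X=A_n$ unless $n=960$ and the socle is $\mathrm{Sp}_6(2)$ or $\Omega_8^+(2)$.

In either exceptional case, the perfect group $H=\mathrm{ASL}_2(4)$ embeds in $\Omega_8^+(2)$. By the Borel–Tits theorem it lies in a maximal parabolic subgroup. Since 5 divides $|H|$, this parabolic has the form $U\rtimes A_8$, where $U\cong\mathbb F_2^6$ is the heart of the permutation module.

The group $A_8$ has no subgroup isomorphic to $Q\rtimes\mathbb Z_5$. So $Q=H\cap U$, and $H/Q\cong A_5$ acts on the eight letters with one non-trivial orbit, of length 5 or 6.

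If the length is 5, an element $d$ of order 3 acts as a 3-cycle. Then $|[U,d]|=4$, whereas $[Q,d]=Q$ has order 16.

If the length is 6, then $U$ is the permutation module of $A_5$ on six points. By Frobenius reciprocity, $D_{10}$ fixes a non-zero linear form on $Q$. This is impossible, because an element of order 5 is irreducible on $Q$.

Hence $X=A_n$ in every case.

## 9. Proofs of the theorems

**Proof of Theorem 1.** Necessity follows from Theorem A and Propositions 5 and 6.

The value $n=6$ is realised by $\mathrm{PSL}_2(5)<A_6$ acting on $K_6$. The values $n=40$ and $n=80$ are realised, with $G$ regular, in [DFZ] and [LL]. The other 18 values in $\mathcal N$ are realised by Sections 6–8 and Lemma 7.

Finally, consider the odd graph, whose vertices are the 4-subsets of a 9-set, adjacent when disjoint. It is pentavalent and symmetric, with automorphism group $S_9$. In the sharply 3-transitive group $\mathrm{PSL}_2(8)$, the stabiliser of a 4-subset embeds in $S_4$. It contains no element of order 3, since these act without fixed points. It is therefore an elementary abelian 2-group of order at most 4. As $504/4=\binom94$, the group $\mathrm{PSL}_2(8)$ is vertex-transitive. So $(\mathrm{PSL}_2(8),A_9)$ occurs. ∎

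**Proof of Theorem 2.** (a) We have $|T:G|=|T_v:G_v|$, and 5 divides $|T_v|$ exactly once. So $G$ is arc-transitive if and only if $5\nmid|T:G|$. In Theorem 1 this happens exactly for $n=6$ and $n=192$.

(b) The examples for the ten listed values have $G_v=1$. Conversely, if $G$ is regular, then $|T:G|=|H|$. Comparing Theorem 1 with the orders of the stabilisers leaves those ten values and $n=20$.

If $n=20$, then $H$ is $F_{20}$ or $D_{20}$, acting regularly on 20 points. In the second case $B$ is non-abelian, since otherwise the centre of $H$ would be central in $T$; thus $B\cong D_8$. In both cases $T$ contains an element of order 4 whose square lies in $H$. This element is a product of five 4-cycles and is odd, a contradiction.

(c) The group $G$ is core-free in $\operatorname{Aut}\Gamma$. So $G_v$ is a core-free admissible subgroup for the amalgam of $\operatorname{Aut}\Gamma$. By Lemma 4, that amalgam is not of type V. ∎
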